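# SPECIALIZATION OF TOP LOCAL COHOMOLOGY IN MIXED CHARACTERISTIC

Claude

*Autonomous unpublished manuscript*

## Introduction

Local cohomology modules are rarely finitely generated, and much work has gone into finding weaker finiteness properties for them. C. Huneke [Hu] asked whether they have finitely many associated primes. After the counterexamples of A. K. Singh [Si1] and M. Katzman [Ka1], attention turned to the question whether they have finitely many minimal primes, that is, closed support. B. Bhatt and L. Ma [B-M] recently showed that this also fails in general.

Two cases of the question have substantial evidence in their favour. The first, studied by Huneke, D. Katz and T. Marley [H-K-M], concerns the top module $H^n_I(R)$ of an ideal generated by $n$ elements. Its support is closed if $n\le 2$ [H-K-M], and for every $n$ in prime characteristic by an argument of G. Lyubeznik (see [Ka2]). The second concerns complete intersections, see [Ho2, Question 2] and [C-L, §5]. In prime characteristic all supports are closed over hypersurfaces [H-N], [K-Z], and over complete intersections of codimension two [G-Z]. The results of [B-M] decide neither case. They make no assertion about complete intersections, and their modules have the form $H^2_I(R)$, which by [H-K-M] has closed support whenever it is the top one.

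Our purpose is to answer both questions negatively with one example. For every prime $p$ we construct a factorial hypersurface over $\mathbb Z$ and an ideal $I$ with three generators such that $H^3_I$ of this ring has infinitely many minimal primes, all containing $p$. The same holds over a complete local hypersurface. Three generators is the least possible number.

The method also settles a problem on solid closure. M. Hochster [Ho1] proved that all ideals of a regular ring are solidly closed in prime characteristic and in dimension at most two. P. Roberts [R] gave a three-dimensional counterexample containing $\mathbb Q$. To our knowledge the case of mixed characteristic has remained open. We show that every regular local ring of mixed characteristic and dimension at least three has an ideal which is not solidly closed.

We compare generic and special values of parameters, as do D. V. Nhi and N. V. Trung [N-T]. They specialize a module by substituting values for the parameters in a presentation, and they control exactness by ranks and determinantal ideals. For finitely generated modules, almost all specializations then behave like the generic one. A top local cohomology module is a cokernel, so it specializes in the same way. We exhibit one which vanishes generically and survives a dense set of specializations.

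Two ingredients come from earlier work. One is Hochster's use of the Reynolds operator for the minors of a $2\times3$ matrix (see [H-L]), together with the arithmetic of these minors studied in [Si2] and [L-S-W]. The other is a point of infinite order on an elliptic curve with many torsion specializations, which is also the source of the normal examples of [B-M]. What joins them here is an estimate: the $p$-adic order of the denominators of the Reynolds operator grows only logarithmically with the degree, so any root of $p$ absorbs them. This is special to mixed characteristic, and we do not settle the two support questions for rings containing $\mathbb Q$.

There are four sections.

Section 1 collects the facts on top local cohomology that we need, including reductions to hypersurfaces and to three generators.

Section 2 treats the Reynolds operator (Proposition 2.4) and gives the application to solid closure (Theorem 2.5).

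Section 3 characterizes the points of $p$-power order on an elliptic curve by congruences in a two-dimensional local ring (Lemmas 3.1 and 3.2).

Section 4 determines the nonzero specializations of our example (Theorem 4.1) and deduces the main result (Theorem 4.3).

All rings are commutative and Noetherian, and $p$ is a fixed prime number. Modules need not be finitely generated. A local domain has mixed characteristic if $p$ is a nonzero element of its maximal ideal. We use [B-H] for commutative algebra and [Sil] for elliptic curves.

## 1. Specialization of top local cohomology

Let $\underline x=x_1,\ldots,x_n$ be elements of a ring $A$, and let $M$ be an $A$-module. Then $H^n_{\underline x}(M)$ is the cokernel of the last map of the Čech complex. Consequently
$$H^n_{\underline x}(M)=H^n_{\underline x}(A)\otimes_AM,\qquad H^{n+r}_{\underline x,\underline y}(A)=H^n_{\underline x}(A)\otimes_AH^r_{\underline y}(A)\tag{1}$$
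for any further sequence $\underline y=y_1,\ldots,y_r$. The class $[a/(x_1\cdots x_n)^k]$, $a\in M$, is zero if and only if
$$(x_1\cdots x_n)^la\in(x_1^{k+l},\ldots,x_n^{k+l})M\quad\text{for some } l\ge0.\tag{2}$$

We use the definition of [N-T, §2], with integer coefficients and without the finiteness assumption.

**Definition.** Let $R$ be an algebra over $\mathbb Z[u]=\mathbb Z[u_1,\ldots,u_m]$, let $V$ be a ring, and let $\alpha\in V^m$. Put $R_\alpha=R\otimes_{\mathbb Z[u]}V$, where $u\mapsto\alpha$. The *specialization* $M_\alpha$ of an $R$-module $M$ is the cokernel of the matrix obtained by substituting $\alpha$ for $u$ in a free presentation of $M$.

Thus $M_\alpha=M\otimes_RR_\alpha$. By (1) we have $H^n_{\underline x}(R)_\alpha=H^n_{\underline x}(R_\alpha)$ for every $\alpha$. To decide whether this module vanishes we use a criterion of Hochster [Ho1].

**Lemma 1.1.** *Suppose that the radical of $(x_1,\ldots,x_n)$ is a maximal ideal $\mathfrak m$ of $A$ and that $A_{\mathfrak m}$ is Gorenstein of dimension $n$. Let $\hat A$ be the $\mathfrak m$-adic completion. Then $H^n_{\underline x}(M)\ne0$ if and only if $\operatorname{Hom}_A(M,\hat A)\ne0$.*

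*Proof.* The module $\Omega=H^n_{\underline x}(A)$ is the injective hull of $A/\mathfrak m$. Hence
$$\operatorname{Hom}_A(M\otimes_A\Omega,\Omega)=\operatorname{Hom}_A(M,\hat A).$$
The module $M\otimes_A\Omega$ is $\mathfrak m$-torsion, so it is nonzero exactly when it has a nonzero map to $\Omega$. ∎

The next lemma resembles the principle of [N-T, §1] that exactness is preserved when ranks are.

**Lemma 1.2.** *Let $V$ be a discrete valuation ring with residue field $K$, and let $\theta$ be a map of finite free $V$-modules. If $\theta$ and $\theta\otimes K$ have the same rank, then $\operatorname{Ker}\theta\to\operatorname{Ker}(\theta\otimes K)$ is surjective.*

*Proof.* Choose bases in which $\theta$ is diagonal. By the hypothesis its nonzero entries are units. ∎

We conclude with two standard reductions. Compare [Ka2] for the first and [H-K-M] for the second.

**Lemma 1.3.** *Let $J=(f_1,\ldots,f_r)$ be an ideal of a ring $S$, and let $\underline x=x_1,\ldots,x_n\in S$. Put*
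$$S'=S[\tau_1,\ldots,\tau_r]/(f_1\tau_1+\cdots+f_r\tau_r),$$
*and identify $\operatorname{Spec}S$ with the closed subset of $\operatorname{Spec}S'$ defined by $(\underline\tau)$. Then*
$$\operatorname{Supp}_{S'}H^{n+r}_{\underline x,\underline\tau}(S')=\operatorname{Supp}_SH^n_{\underline x}(S/J).$$

*Proof.* The graded components $G_d$ of $G=H^r_{\underline\tau}(S')$ are finitely generated $S$-modules, and $G_{-r}=S/J$. After inverting any $f_i$, the ideal $(\underline\tau)$ has $r-1$ generators, so $G$ becomes zero. Therefore each $G_d$ is killed by a power of $J$. It follows that an $S$-module $M$ satisfies $M\otimes_SG=0$ if and only if $M=JM$.

Apply this to the localizations of $H^n_{\underline x}(S)$. We find that $H^{n+r}_{\underline x,\underline\tau}(S')=H^n_{\underline x}(S)\otimes_SG$ and $H^n_{\underline x}(S/J)$ have the same support over $S$. The former module is $(\underline\tau)$-torsion, so its localizations at $\wp\in\operatorname{Spec}S$ and at $\wp+(\underline\tau)$ coincide. ∎

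**Lemma 1.4.** *Given $x_1,\ldots,x_n\in A$ with $n\ge3$, there are $y_1,y_2,y_3\in A$ such that $H^n_{\underline x}(A)\cong H^3_{\underline y}(A)$.*

*Proof.* For $a,b,c,d\in A$, the identity $(ad)^2=ad(ad+bc)-(ac)(bd)$ shows that $(ac,bd,ad+bc)$ and $(a,b)\cap(c,d)$ have the same radical. The Mayer–Vietoris sequence therefore gives
$$H^3_{ac,\,bd,\,ad+bc}(A)\cong H^4_{a,b,c,d}(A).$$
By (1) we can thus lower $n$ by one as long as $n\ge4$. ∎

## 2. Specialization of the Reynolds operator

Let $T$ be a $2\times3$ matrix of indeterminates, and let $\Delta=\Delta_1,\Delta_2,\Delta_3$ be its maximal minors. They are algebraically independent over every field.

**Definition.** For elements $s,z_1,z_2$ of a ring $C$ put
$$C\langle s;z_1,z_2\rangle=C[T]/(\Delta_1-sp,\ \Delta_2-sz_1,\ \Delta_3-sz_2).$$

This is the specialization of the $\mathbb Z[\Delta]$-algebra $\mathbb Z[T]$ at $(sp,sz_1,sz_2)\in C^3$. We shall prove a vanishing statement and an existence statement for it. The first rests on the following known fact, see [Si2] and [L-S-W, Theorem 1.2]. We recall how it follows by specializing a free resolution.

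**Lemma 2.1.** *Multiplication by $p$ is bijective on $H^3_\Delta(\mathbb Z[T])$.*

*Proof.* Put $P=\mathbb Z[T]$ and $\bar P=P/pP$. Reduce the Hilbert–Burch resolution $0\to P^2\to P^3\to P$ of $P/(\Delta)$ modulo $p$, and raise the entries of its matrices to a power $q=p^j$, $j\ge0$. The ranks of the maps and the depths of their ideals of minors do not change, so the complex stays exact by [B-E]. Hence, as in [P-S],
$$H^3_\Delta(\bar P)=\varinjlim\operatorname{Ext}^3_{\bar P}(\bar P/(\Delta_1^q,\Delta_2^q,\Delta_3^q),\bar P)=0.$$
Moreover, $\operatorname{Ext}^2_P(P/(\Delta),P)$ maps onto $\operatorname{Ext}^2_{\bar P}(\bar P/(\Delta),\bar P)$. The image of the latter module generates $H^2_\Delta(\bar P)$ over the ring of differential operators of $\bar P$ [A-B-L, Corollary 4.4]. These operators lift to $P$, so $H^2_\Delta(P)\to H^2_\Delta(\bar P)$ is surjective. The assertion now follows from the long exact sequence for multiplication by $p$. ∎

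**Proposition 2.2.** *Let $R=C\langle s;z_1,z_2\rangle$. Every element of $H^3_{p,z_1,z_2}(R)$ is killed by a power of $s$.*

*Proof.* In $R_s$ we have $(p,z_1,z_2)=(\Delta)$. Thus
$$H^3_{p,z_1,z_2}(R)_s=H^3_\Delta(\mathbb Z[T])\otimes_{\mathbb Z[T]}R_s.$$
Every element on the left is killed by a power of $p$, whereas $p$ acts bijectively on the right. So this module is zero. ∎

Now consider the Reynolds operator
$$\rho(g)(T)=\int_{SU(2)}g(UT)\,dU,\qquad g\in\mathbb C[T],$$
where $dU$ is the Haar probability measure. The invariant ring of $SU(2)$, which is that of $SL_2(\mathbb C)$, equals $\mathbb C[\Delta]$. So $\rho$ is a $\mathbb C[\Delta]$-linear projection onto $\mathbb C[\Delta]$. It preserves degrees and kills forms of odd degree.

**Lemma 2.3.** *If $g\in\mathbb Z[T]$ is a form of degree $2m$, then $\operatorname{lcm}(1,\ldots,m+1)\,\rho(g)$ is a form of degree $m$ in $\Delta_1,\Delta_2,\Delta_3$ with integer coefficients.*

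*Proof.* Write $U=\begin{pmatrix}a&b\\-\bar b&\bar a\end{pmatrix}$. Then $g(UT)$ is a $\mathbb Z[T]$-linear combination of monomials $a^i\bar a^{i'}b^j\bar b^{j'}$ of degree $2m$. The integral of such a monomial is zero unless $i=i'$ and $j=j'$. In that case $i+j=m$, and the integral equals
$$\int_0^1t^i(1-t)^j\,dt,$$
because $|a|^2$ is uniformly distributed on $[0,1]$. This is an integral combination of $1,\frac12,\ldots,\frac1{m+1}$. Hence $\operatorname{lcm}(1,\ldots,m+1)\rho(g)$ lies in $\mathbb Z[T]\cap\mathbb C[\Delta]$. This intersection is $\mathbb Z[\Delta]$, since the minors stay algebraically independent modulo every prime. ∎

**Proposition 2.4.** *Let $C$ be a $\mathbb Z_{(p)}$-algebra in which $p$ is a nonzerodivisor, and suppose that $s^e\in pC$ for some $e\ge1$. Put $R=C\langle s;z_1,z_2\rangle$. Then there are an integer $\kappa\ge0$ and a $C$-linear map $\rho_s:R\to C$ such that*

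(i) $\rho_s(1)=p^\kappa$,

(ii) $\rho_s\big((T)^{2m}R\big)\subseteq(p,z_1,z_2)^mC$ *for all* $m\ge0$.

*Proof.* By Lemma 2.3, $\rho$ maps $\mathbb Z[T]$ to $\mathbb Q[\Delta]$. Specializing it gives a $C$-linear map
$$\rho':R=C\otimes_{\mathbb Z[\Delta]}\mathbb Z[T]\longrightarrow C\otimes_{\mathbb Z[\Delta]}\mathbb Q[\Delta]=C[1/p]$$
with $\rho'(1)=1$. Monomials of odd degree in $T$ go to zero. By Lemma 2.3, a monomial of degree $2m$ goes into
$$p^{-\lfloor\log_p(m+1)\rfloor}s^m(p,z_1,z_2)^mC\subseteq p^{\lfloor m/e\rfloor-\lfloor\log_p(m+1)\rfloor}(p,z_1,z_2)^mC.$$
The exponent of $p$ on the right has a lower bound $-\kappa$ independent of $m$. Put $\rho_s=p^\kappa\rho'$. ∎

Recall from [Ho1] that an algebra $R$ over a domain $A$ is *solid* if $\operatorname{Hom}_A(R,A)\ne0$. Let $A$ be a local ring whose completion $\hat A$ is a domain. The *solid closure* of an ideal $I$ consists of the elements of $A$ which lie in $IR$ for some solid $\hat A$-algebra $R$.

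**Theorem 2.5.** *There is an integer $l$, depending only on $p$, with the following property. For every complete local domain $A$ of mixed characteristic and all $z_1,z_2\in A$, there is a finitely generated solid $A$-algebra $R$ such that*
$$(pz_1z_2)^l\in(p^{l+1},z_1^{l+1},z_2^{l+1})R.\tag{3}$$
*In particular, every regular local ring of mixed characteristic and dimension at least three has an ideal which is not solidly closed.*

*Proof.* First let $s,z_1,z_2$ be indeterminates, and put $R_0=\mathbb Z[s,z_1,z_2]\langle s;z_1,z_2\rangle$. By Proposition 2.2 there is $e\ge1$ with $s^e[1/(pz_1z_2)^2]=0$. Over $R_1=R_0/(s^e-p)$ we obtain
$$[1/(pz_1z_2)]=z_1z_2\,s^e\,[1/(pz_1z_2)^2]=0.$$
By (2), relation (3) holds in $R_1$ for some $l$.

Given $A,z_1,z_2$, put $C=A[s]/(s^e-p)$ and $R=C\langle s;z_1,z_2\rangle$. Then $R$ is an $R_1$-algebra, so (3) holds in $R$. The $A$-module $C$ is free on $1,s,\ldots,s^{e-1}$. Compose the map $\rho_s$ of Proposition 2.4 with the first coordinate $C\to A$. This gives an $A$-linear map $R\to A$ sending $1$ to $p^\kappa\ne0$. Hence $R$ is solid.

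For the last assertion, choose $z_1,z_2$ so that $p,z_1,z_2$ is a regular sequence, and apply the above to the completion. Then $(pz_1z_2)^l$ lies in the solid closure of $(p^{l+1},z_1^{l+1},z_2^{l+1})$, but not in this ideal. ∎

*Remark.* If $p,z_1,z_2$ is part of a system of parameters of $A$, then (3) prevents $R$ from mapping to a balanced big Cohen–Macaulay $A$-algebra. So every complete local domain of mixed characteristic and dimension at least three has a finitely generated solid algebra with no such map.

## 3. Specialization of a point on an elliptic curve

Consider the polynomial
$$F(u;Z,X,Y)=Y^2+u_1ZXY+u_3Z^3Y-X^3-u_2Z^2X^2-u_4Z^4X.$$
It is homogeneous of degree $6$ when $Z,X,Y$ have weights $1,2,3$.

Let $K$ be an algebraically closed field of characteristic $p$, and let $V$ be its ring of Witt vectors. Fix $\alpha\in V^4$ whose reduction $\bar\alpha\in K^4$ defines an elliptic curve
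$$E:\ F(\bar\alpha;1,x,y)=0.$$
Let $O$ be the point at infinity and $Q=(0,0)$. For a divisor $G$ on $E$ we write $L(G)=\{g:\operatorname{div}g\ge-G\}\cup\{0\}$.

The ideal $(x,y)$ is the maximal ideal of $Q$ in the coordinate ring $K[x,y]$ of $E\setminus\{O\}$. Hence
$$\operatorname{div}x=Q+D'-2O,\qquad\operatorname{div}y=Q+D-3O,$$
where $D'$ and $D$ are effective of degrees $1$ and $2$, with disjoint supports not containing $O$. For $g\in L(nO)$ and $q\ge1$ it follows that
$$x^qg\in y^qK[x,y]\iff g\in L(nO-qD).\tag{4}$$

We now substitute $p$ for $Z$ and put
$$B=V[[X,Y]]/(F(\alpha;p,X,Y)).$$
This is a two-dimensional Cohen–Macaulay local ring. We have $B/pB=K[[t^2,t^3]]$ with $X=t^2$ and $Y=t^3$. In particular, $Y,p$ is a regular sequence.

Give the regular parameters $p,X,Y$ of $V[[X,Y]]$ the weights $1,2,3$. The associated graded ring is $K[Z,X,Y]$, where $Z$ is the initial form of $p$. The induced filtration of $B$ is separated, and its associated graded ring is
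$$\Gamma=K[Z,X,Y]/(F(\bar\alpha;Z,X,Y)).$$
The substitution $(Z,X,Y)\mapsto(1,x,y)$ identifies $\Gamma_n$ with $L(nO)$. Hence $\Gamma$ and $B$ are domains, and the order function $w$ of the filtration is a valuation.

For $b\in B$ with $w(b)\ge n$, let $[b]_n\in L(nO)$ denote its class. Thus $[p]_1=1$, $[X]_2=x$ and $[Y]_3=y$. Put
$$N_q=(Y^qB:X^q).$$
Taking initial forms in an equation $X^qb=Y^qb'$ and using (4), we get
$$b\in N_q,\ w(b)\ge n\ \Longrightarrow\ [b]_n\in L(nO-qD).\tag{5}$$

**Lemma 3.1.** *If the order of $Q$ is a power of $p$, then $X^q\in N_q+pB$ for some power $q$ of $p$.*

*Proof.* Let $r$ be the order of $Q$. The graded ring $\Lambda=V[Z,X,Y]/(F(\alpha;Z,X,Y))$ has finite free components, and $\Lambda/p\Lambda=\Gamma$. Consider the map
$$\theta:\Lambda_{2r+1}\oplus\Lambda_{r+1}\longrightarrow\Lambda_{4r+1},\qquad(g,g')\longmapsto X^rg-Y^rg'.$$
By (4), the first projection identifies the kernel of $\theta\otimes K$ with $L((2r+1)O-rD)$. This divisor has degree one, so the kernel has dimension one by the Riemann–Roch theorem. The same argument applies to the elliptic curve defined by $\alpha$ over the fraction field of $V$. Hence $\theta$ satisfies the hypothesis of Lemma 1.2.

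Since $rQ\sim rO$, there is a function $h$ with divisor $rD-2rO$. Scale it so that $h-x^r\in L((2r-1)O)$. Then $h$ belongs to $L((2r+1)O-rD)$, and as an element of $\Gamma_{2r+1}$ it lies in $ZX^r+Z^2\Gamma_{2r-1}$. By Lemma 1.2 there is $(g,g')\in\operatorname{Ker}\theta$ with
$$g=ZX^r+Z^2g_1+pg_2,\qquad g_1\in\Lambda_{2r-1},\quad g_2\in\Lambda_{2r+1}.$$

Substitute $Z=p$. Then $g$ becomes $pb$, where $b=X^r+pg_1+g_2\in B$. So $pX^rb\in Y^rB$. As $p$ is a nonzerodivisor modulo $Y^r$, we obtain $b\in N_r$.

Modulo $p$ we have $b=t^{2r}(1+\lambda t)$ for some $\lambda\in K$. The element $(1+\lambda t)^p=1+\lambda^pt^p$ is a unit of $K[[t^2,t^3]]$. Lift its inverse to $\varepsilon\in B$ and put $q=pr$. Then $\varepsilon b^p\in N_q$ and $\varepsilon b^p\equiv X^q\pmod{pB}$. ∎

We need a converse which allows a fixed multiplier.

**Lemma 3.2.** *Let $c\in B$ be nonzero. Suppose that for every $k$ one has $X^qc\in N_q+p^kB$ for all sufficiently large powers $q$ of $p$. Then the order of $Q$ is a power of $p$.*

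*Proof.* Put $n=w(c)$ and $\gamma=[c]_n\ne0$. Choose $k>n+n(2n+5)$. Choose a power $q>n$ of $p$ and $d\in B$ such that
$$b=X^qc+p^kd\in N_q.$$

We first show that $w(p^kd)\ge n+2q$. Otherwise put $m=w(p^kd)<n+2q$. Then $[b]_m=[d]_{m-k}$ is nonzero, and by (5) it lies in $L((m-k)O-qD)$. This is impossible, because the divisor has degree $m-k-2q<n-k<0$.

By (5) we may therefore write
$$\xi:=[b]_{n+2q}=x^q\gamma+\delta\in L((n+2q)O-qD),\qquad\delta\in L((n+2q-k)O).$$
The function $x^q\gamma$ has a pole of order at least $2q$ at $O$. So $g=\xi/(x^q\gamma)$ satisfies
$$\operatorname{ord}_O(g-1)\ge k-n>n(2n+5).\tag{6}$$
In particular $g(O)=1$. Comparing the zeros of $\xi$ and $x^q\gamma$ gives
$$\operatorname{div}g=q(D-Q-D')+D_1-D_2,\tag{7}$$
where $D_1$ and $D_2$ are effective of degree at most $n$. Thus the support of $\operatorname{div}g$ has at most $2n+4$ points.

We claim that $g$ is a $p^j$-th power in $K(E)$ for some $p^j>n$. This is clear if $g$ is constant. Otherwise write $g=h^{p^j}$, where $h$ is not a $p$-th power. Then $h(O)=1$, and $dh/h$ is a nonzero differential with at most $2n+4$ poles, all simple. Since $E$ has genus one, this differential has at most $2n+4$ zeros, counted with multiplicity. Hence $\operatorname{ord}_O(h-1)\le2n+5$. As $g-1=(h-1)^{p^j}$, inequality (6) gives $p^j>n$.

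By (7), the coefficients of $D_1-D_2$ are divisible by $\min(q,p^j)>n$. Their absolute values are at most $n$, so $D_1=D_2$. Therefore $q(D-Q-D')$ is principal. Since $D-Q-D'\sim O-Q$, the order of $Q$ divides $q$. ∎

## 4. Supports of top local cohomology modules

Let $u=(u_1,\ldots,u_4)$, and put
$$C=\mathbb Z[u,X,Y,s,v,z_1,z_2]\big/\big(F(u;p,X,Y),\ X(X+s)-Yv\big),$$
$$R=C\langle s;z_1,z_2\rangle,\qquad H=H^4_{p,X,z_1,z_2}(R).$$
The ideal $\mathfrak n=(p,X,Y,s,v,z_1,z_2,T)R$ is prime, with $R/\mathfrak n=\mathbb F_p[u]$.

**Theorem 4.1.** *Let $\alpha\in V^4$, $E$ and $Q$ be as in Section 3. The following conditions are equivalent:*

(i) $H_\alpha\ne0$;

(ii) *the localization of $H_\alpha$ at the maximal ideal $\mathfrak nR_\alpha$ is nonzero;*

(iii) *the order of $Q$ is a power of $p$.*

*Proof.* Put $A=V[X,Y,z_1,z_2]/(F(\alpha;p,X,Y))$ and $\mathfrak m=(p,X,Y,z_1,z_2)A$. The sequence $p,X,z_1,z_2$ satisfies the hypotheses of Lemma 1.1, and $\hat A=B[[z_1,z_2]]$. The ring $R_\alpha$ is an $A$-algebra with $H_\alpha=H^4_{p,X,z_1,z_2}(R_\alpha)$. Obviously (ii) implies (i).

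(i) $\Rightarrow$ (iii). By Lemma 1.1 there is a nonzero $A$-linear map $\psi:R_\alpha\to B[[z_1,z_2]]$. After composing it with a multiplication on $R_\alpha$, we may assume that $\psi(1)\ne0$. Choose a monomial $z_1^iz_2^j$ whose coefficient $c\in B$ in $\psi(1)$ is nonzero. For $a\in R_\alpha$, let $\phi(a)$ be the coefficient of this monomial in $\psi(a)$. The map $\phi:R_\alpha\to B$ is $V[X,Y]$-linear, and $\phi(1)=c$.

Let $k>\max(i,j)$. By Proposition 2.2 and (2) there are $m$ and $l$ with
$$(pz_1z_2)^ls^m\in(p^{k+l},z_1^{k+l},z_2^{k+l})R_\alpha.$$
Multiply by $a\in R_\alpha$, apply $\psi$, and take the coefficient of $z_1^{i+l}z_2^{j+l}$. This gives $p^l\phi(s^ma)\in p^{k+l}B$. Hence
$$\phi(s^mR_\alpha)\subseteq p^kB.$$

For all large powers $q$ of $p$, the binomial coefficients $\binom q\nu$ with $0<\nu<m$ are divisible by $p^k$. Then $(X+s)^q-X^q\in(p^k,s^m)$, so $b=\phi((X+s)^q)$ satisfies $b\equiv X^qc\pmod{p^kB}$. The relation $X(X+s)=Yv$ gives $X^qb=Y^q\phi(v^q)$, so $b\in N_q$. Now (iii) follows from Lemma 3.2.

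(iii) $\Rightarrow$ (ii). By Lemma 3.1 there are a power $q$ of $p$ and $b,b'\in B$ with
$$X^qb=Y^qb',\qquad b\equiv X^q\pmod{pB}.$$
Modulo $p$ we find $b'=t^q$, so $b'$ is not a unit. Choose $\sigma$ with $\sigma^q=b$ in an algebraic closure of the fraction field of $B$. Put $s_0=\sigma-X$, $v_0=X\sigma/Y$ and $B'=B[s_0,v_0]$. Then
$$v_0^q=b',\qquad X(X+s_0)=Yv_0,\qquad s_0^q\equiv b-X^q\equiv0\pmod{pB'}.$$
The domain $C'=B'[[z_1,z_2]]$ is a finite extension of $\hat A$. Clearing denominators in a linear form on its fraction field, we obtain an $\hat A$-linear map $\mu:C'\to\hat A$ with $\mu(1)\ne0$.

The substitution $s\mapsto s_0$, $v\mapsto v_0$ and Proposition 2.4 give an $A$-linear map
$$\psi:\ R_\alpha\longrightarrow C'\langle s_0;z_1,z_2\rangle\xrightarrow{\ \rho_{s_0}\ }C'\xrightarrow{\ \mu\ }\hat A$$
with $\psi(1)=p^\kappa\mu(1)\ne0$.

It remains to extend $\psi$ to the localization. Fix $m$. Since $s_0^q$ and $v_0^q$ lie in $\mathfrak mC'$, some power of $(p,X,Y,s,v,z_1,z_2)R_\alpha$ is mapped by $\psi$ into $\mathfrak m^m\hat A$. By Proposition 2.4 (ii), so is $(T)^{2m}R_\alpha$. Hence $\psi(\mathfrak n^lR_\alpha)\subseteq\mathfrak m^m\hat A$ for large $l$. Thus $\psi$ extends to the $\mathfrak n$-adic completion of $R_\alpha$, and in particular to $(R_\alpha)_{\mathfrak nR_\alpha}$. Lemma 1.1 now yields (ii). ∎

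**Proposition 4.2.** *Let $\mathfrak o=\mathfrak n+(u)$. The support of $H_{\mathfrak o}$ is not closed in $\operatorname{Spec}R_{\mathfrak o}$.*

*Proof.* Let $K$ be any algebraically closed field of characteristic $p$, and let $\beta\in K^4$. Denote by $E_\beta$ the Weierstrass cubic $F(\beta;1,x,y)=0$. Denote by $\wp_\beta$ the kernel of the map $R\to\mathbb F_p[u]\to K$ given by $u\mapsto\beta$. Every elliptic curve over $K$ with a nonzero point is isomorphic to some $(E_\beta,Q)$, by a translation of coordinates.

Call $\beta$ *special* if $E_\beta$ is smooth and $Q$ has $p$-power order. For special $\beta$, choose a lift $\alpha\in V^4$. The nonzero module in Theorem 4.1 (ii) is obtained from $H_{\wp_\beta}$ by extension of scalars. So $\wp_\beta\in\operatorname{Supp}H$.

Next let the coordinates of $\beta$ be algebraically independent over $\mathbb F_p$. Then $E_\beta$ is smooth. The point $Q$ has infinite order, since an integer killing it would kill $Q$ on every smooth member of the family. For a lift $\alpha$, Theorem 4.1 gives $H_\alpha=0$. The map $\mathbb Z[u]_{(p)}\to V$ is an extension of discrete valuation rings, hence faithfully flat. Therefore $H\otimes_{\mathbb Z[u]}\mathbb Z[u]_{(p)}=0$, and $\mathfrak n\notin\operatorname{Supp}H$.

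It now suffices to show that $\mathfrak n$ is an intersection of primes $\wp_\beta\subseteq\mathfrak o$ with $\beta$ special. So let $g\in\mathbb F_p[u]$ be nonzero. We must find such a prime which does not contain $g$.

The ordinary elliptic curves form a nonempty open part of the family. Choose $\beta_0\in\overline{\mathbb F}_p^{\,4}$ with $E_{\beta_0}$ ordinary and $g(\beta_0)\ne0$. Moving the origin of the affine coordinates to a point $P$ defines a morphism
$$E_{\beta_0}\setminus\{O\}\longrightarrow\mathbb A^4,\qquad P\longmapsto\beta(P),$$
with $(E_{\beta(P)},Q)\cong(E_{\beta_0},P)$ and $\beta(Q)=\beta_0$. The function $g(\beta(P))$ is not identically zero, so it has finitely many zeros. An ordinary curve has infinitely many points of $p$-power order. Hence there is a special $\beta\in\overline{\mathbb F}_p^{\,4}$ with $g(\beta)\ne0$.

Finally, let $\lambda$ be an indeterminate, and put
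$$\beta'=(\lambda\beta_1,\lambda^2\beta_2,\lambda^3\beta_3,\lambda^4\beta_4).$$
Over an algebraic closure of $\mathbb F_p(\lambda)$, the map $(x,y)\mapsto(\lambda^2x,\lambda^3y)$ identifies $(E_\beta,Q)$ with $(E_{\beta'},Q)$. So $\beta'$ is special. Setting $\lambda=1$ shows that $g(\beta')\ne0$. Setting $\lambda=0$ shows that $\wp_{\beta'}\subseteq\mathfrak o$. ∎

*Remark.* Each element of $H$ is killed by a polynomial in $u$ which is nonzero modulo $p$. It therefore vanishes under almost all specializations, as the theory of [N-T] would suggest. Theorem 4.1 shows that no single polynomial serves for all elements.

We can now prove the main result. Let $S=\mathbb Z[u,X,Y,s,v,z_0,z_1,z_2,T]$, and consider the following element of the polynomial ring $S[\tau_0,\ldots,\tau_5]$ in $23$ variables:
$$\begin{aligned}f={}&\tau_0z_0+\tau_1F(u;p,X,Y)+\tau_2(X^2+sX-Yv)\\&+\tau_3(\Delta_1-sp)+\tau_4(\Delta_2-sz_1)+\tau_5(\Delta_3-sz_2).\end{aligned}$$

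**Theorem 4.3.** *The hypersurface $S'=S[\tau_0,\ldots,\tau_5]/(f)$ is a factorial domain. It has an ideal $I$ generated by three elements such that $H^3_I(S')$ has nonclosed support, and hence infinitely many minimal primes. The support remains nonclosed after localizing or completing at the maximal ideal $\mathfrak M$ generated by $p$ and the variables.*

*Proof.* Write $f=\sum_{i=0}^5\tau_if_i$. The polynomials $f_1$ and $f_3$ are primitive and involve disjoint sets of variables, so they have no common factor. Therefore $f$ and $f-\tau_0z_0$, which are linear forms in $\underline\tau$, are irreducible. Thus $S'$ is a domain and $z_0$ is a prime element of it. The ring $S'[1/z_0]$ is a localization of a polynomial ring over $\mathbb Z$. By Nagata's criterion $S'$ is factorial.

We have $S/(f_0,\ldots,f_5)=R$. By Lemma 1.4 there is an ideal $I$ with three generators such that
$$H^3_I(S')\cong H^{10}_{p,X,z_1,z_2,\tau_0,\ldots,\tau_5}(S').$$
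By Lemma 1.3, the support of this module is the image of $\operatorname{Supp}H$ under the closed embedding $\operatorname{Spec}R\to\operatorname{Spec}S'$. This embedding takes $\mathfrak o$ to $\mathfrak M$. By Proposition 4.2 the support is not closed over $S'_{\mathfrak M}$, and hence not over $S'$. A support is stable under specialization, so a nonclosed support has infinitely many minimal primes.

Completion is faithfully flat. So the support over the completion is the inverse image of the support over $S'_{\mathfrak M}$, and it maps onto the latter. If it had finitely many minimal primes, every prime in the support over $S'_{\mathfrak M}$ would contain one of their contractions. That support would then be closed, a contradiction. ∎

Recall that the cohomological dimension $\operatorname{cd}(I,A)$ is the supremum of the integers $i$ with $H^i_I(A)\ne0$.

**Corollary 4.4.** *The function $\wp\mapsto\operatorname{cd}(IA_\wp,A_\wp)$ need not be upper semicontinuous on $\operatorname{Spec}A$, even if $A$ is a complete local hypersurface and $I$ has three generators.*

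*Proof.* Take for $A$ the completion in Theorem 4.3. The set on which the function is at least $3$ is $\operatorname{Supp}H^3_I(A)$. ∎
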